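\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ol}{\overline}
\newcommand{\G}{\mathrm G_2}
\newcommand{\Spin}{\mathrm{Spin}(7)}
\newcommand{\Um}{\mathrm U(m)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the variational characterization\\ of calibrated submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng, Karigiannis, and Madnick showed that a compact submanifold is almost
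complex, associative, coassociative, or Cayley exactly when its volume is
stationary under certain deformations of the ambient metric. We give a short
proof of their theorem, with no hypothesis on the torsion. The three
exceptional cases are settled together by one test variation, built from an
endomorphism of rank at most two. The argument is local, and it extends the
theorem to immersed submanifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

The volume of a compact $k$-dimensional submanifold $M$ of a Riemannian
manifold $(\ol M,\ol g)$ depends both on the position of $M$ and on the metric.
Varying the position leads to minimal submanifolds. Here we vary the metric,
and so we study
\[
 \cV(\ol g)=\int_M\vol_M
\]
as a function of $\ol g$ alone. Rescaling $\ol g$ always changes $\cV$, so
critical points can occur only if the variations are restricted.

A restriction is available when $\ol g$ belongs to a $\Um$, $\G$, or
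$\Spin$-structure. Such a structure carries a $k$-form $\mu$ of comass one, not
necessarily closed, and $M$ is called \emph{calibrated} if $\mu|_M=\vol_M$.
Roughly speaking, one perturbs the defining form of the structure by an exact
form and takes the resulting metrics. This gives a class $\cG$ of variations,
described precisely in Definitions~\ref{def:Um} and~\ref{def:exc}. The
following result is due to Cheng, Karigiannis, and Madnick~\cite{CKM}.

\begin{main}
Let $\mu$ be the almost complex, associative, coassociative, or Cayley
calibration, and let $M$ be a compact oriented embedded submanifold whose
dimension is the degree of $\mu$.
\begin{enumerate}[(A)]
\item If $M$ is calibrated, then $\ol g$ is critical for $\cV$ with respect to
$\cG$.
\item If $\ol g$ is critical for $\cV$ with respect to $\cG$, then $M$ is
calibrated for a suitable orientation.
\end{enumerate}
\end{main}

As in~\cite{CKM}, we call the two halves Theorems A and B. Our
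Theorems~\ref{thm:UmA}, \ref{thm:UmB}, \ref{thm:A}, and~\ref{thm:B} contain
the eight precise statements of~\cite[\S2]{CKM}.

The subject originates with Arezzo and Sun, who treated surfaces in almost
K\"ahler manifolds in~\cite{AS1}, and proved Theorem B in that setting for
currents of higher dimension in~\cite{AS2}. The paper~\cite{CKM} dropped the
condition $d\omega=0$ and added the three exceptional cases. It already
contains a short proof of Theorem A~\cite[\S3.1]{CKM}, which we adapt. Its
difficult part is Theorem B. There the test variations are built from the
squared distance to $M$, the variation of the metric is recovered from that of
the form by contraction identities in each geometry, and the outcome is
evaluated by long index computations. The coassociative case needs a further
algebraic criterion.

Our proof of Theorem B replaces all of this by two observations. First, a form
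along $M$ that pulls back to zero on $M$ agrees along $M$ with an exact form.
So the velocity of the test variation can be chosen by linear algebra. Second,
if the velocity is chosen to be the action of an endomorphism $A$ on $\mu$,
then the variation of the metric is twice the symmetric part of $A$, and there
is nothing to invert. At a given point, we take $A$ to be the difference of the
orthogonal projections onto the tangent plane and onto a calibrated plane that
shares a hyperplane with it. If $\mu|_M=\lambda\,\vol_M$, the integrand of the
first variation at that point is $1-\lambda^2$. Since $A$ is symmetric and
trace-free, the extra constraints of the Cayley case hold automatically.

\begin{rmk}
The first observation is a standard device from the theory of currents. The
action of endomorphisms on a calibration is used systematically by Harvey and
Lawson~\cite{HL2}, and its effect on the metric is found as
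in~\cite[Proposition 3.1]{K}. Our test variation in the almost complex case is
that of Arezzo and Sun, with the squared distance replaced by the square of any
function vanishing on $M$. What we contribute is the choice of $A$ and the
resulting common proof of the exceptional cases.
\end{rmk}

Section~\ref{sec:main} proves the Main Theorem. It uses no result
of~\cite{CKM}, and its only outside input is the classical linear algebra of
the structures. Section~\ref{sec:further} relates the proof to critical planes
and extends the theorem to immersions, which was left open
in~\cite[\S3.4]{CKM}.

\section{A variational characterization of calibrated submanifolds}
\label{sec:main}

We fix notation, treat $\Um$-structures, and then treat $\G$ and
$\Spin$-structures together.

\subsection{Preliminaries}

Throughout this section $M^k\subset\ol M^n$ is compact, oriented, embedded, and
without boundary. We write $\ip{\cdot}{\cdot}$ for $\ol g$, and
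$e_1,\dots,e_k$ for an oriented orthonormal frame of $TM$. A form or
endomorphism \emph{along $M$} is one defined on the full tangent spaces
$T_x\ol M$, $x\in M$, whereas $\eta|_M$ denotes the pullback of $\eta$ to $M$.
For a bilinear form $h$ and an endomorphism $A$ along $M$, put
\[
 \tr_M h=\sum_{a=1}^k h(e_a,e_a),\qquad
 \tr_M A=\sum_{a=1}^k\ip{Ae_a}{e_a}.
\]
A dot denotes a $t$-derivative, taken at $t=0$ unless a subscript $t$ is
present. If $\ol g_t$ is a variation of $\ol g$ with initial velocity $h$, then
differentiating the square root of the Gram determinant gives
\begin{equation}\label{eq:first}
 \dot\cV=\frac12\int_M(\tr_M h)\,\vol_M .
\end{equation}
We say that $\ol g$ is \emph{critical with respect to $\cG$} if $\dot\cV=0$ for
every variation in $\cG$.

A \emph{slice chart} is an open set $U\subset\ol M$ with coordinates
$x^1,\dots,x^k,y^1,\dots,y^{n-k}$ in which $M\cap U=\{y=0\}$.

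\begin{lemma}\label{lem:exact}
Let $U$ be a slice chart, and let $\eta$ be a smooth $k$-form along $M$ with
compact support in $M\cap U$. If $\eta|_M=0$, then there is a $(k-1)$-form
$\gamma$ with compact support in $U$ such that $d\gamma=\eta$ along $M$.
\end{lemma}

\begin{proof}
The coefficient of $dx^1\wedge\dots\wedge dx^k$ in $\eta$ is zero, so
$\eta=\sum_j dy^j\wedge\beta_j$ for some forms $\beta_j$ along $M$ with compact
support in $M\cap U$. Extend the $\beta_j$ to forms with compact support in
$U$, and take $\gamma=\sum_j y^j\beta_j$.
\end{proof}

\subsection{Almost complex submanifolds of manifolds with $\Um$-structure}

Let $J$ be an orthogonal almost complex structure on $(\ol M^{2m},\ol g)$, and
let $\omega(X,Y)=\ip{JX}{Y}$. Suppose that $k=2r$ with $1\le r\le m-1$. By
Wirtinger's theorem, $M$ is calibrated by $\mu=\omega^r/r!$ for some
orientation if and only if it is \emph{almost complex}, that is, $J(TM)=TM$.

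\begin{defn}\label{def:Um}
Given compactly supported $1$-forms $\alpha_t$ with $\alpha_0=0$, keep $J$
fixed and set, for small $|t|$,
\begin{equation}\label{eq:Umvar}
 \omega_t=\omega+(d\alpha_t)^{1,1},\qquad \ol g_t(X,Y)=\omega_t(X,JY).
\end{equation}
The class $\cG$ consists of those variations~\eqref{eq:Umvar} for which
$(d\dot\alpha\wedge\omega^{r-1})|_M$ is exact.
\end{defn}

\begin{thm}[Theorem A for $\Um$-structures]\label{thm:UmA}
Let $M$ be almost complex, and let $\ol g_t$ be any variation of the
form~\eqref{eq:Umvar}.
\begin{enumerate}[(a)]
\item If $r=1$, then $\cV(\ol g_t)$ is independent of $t$.
\item For any $r$, we have $\frac{d}{dt}\cV(\ol g_t)=0$ at each time when
$(d\dot\alpha_t\wedge\omega_t^{r-1})|_M$ is exact. In particular, $\ol g$ is
critical with respect to $\cG$.
\item If $d\omega=0$, then $\dot\cV=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Orient $M$ by $J$. Each $\ol g_t$ restricts to an almost Hermitian metric on
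$M$, with volume form $(\omega_t^r/r!)|_M$. Hence
\[
 \frac{d}{dt}\cV(\ol g_t)
 =\frac1{(r-1)!}\int_M(d\dot\alpha_t)^{1,1}\wedge\omega_t^{r-1}
 =\frac1{(r-1)!}\int_M d\dot\alpha_t\wedge\omega_t^{r-1},
\]
since forms of types $(r+1,r-1)$ and $(r-1,r+1)$ pull back to zero on $M$.
Stokes's theorem gives (b). The last integrand is exact for all $t$ if $r=1$,
and at $t=0$ if $d\omega=0$. This gives (a) and (c).
\end{proof}

\begin{thm}[Theorem B for $\Um$-structures]\label{thm:UmB}
If $\ol g$ is critical with respect to $\cG$, and in particular if it is
critical for all variations~\eqref{eq:Umvar}, then $M$ is almost complex.
\end{thm}

\begin{proof}
Let $f$ be any compactly supported function that vanishes on $M$, and take
$\alpha_t=t\alpha$ with $\alpha=-f\,(df\circ J)$. Along $M$ we have
$d\alpha=-df\wedge(df\circ J)$. Thus $d\alpha|_M=0$, and the variation lies in
$\cG$. The $(1,1)$-part of a $2$-form has the same value on $(X,JX)$ as the
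form itself, so along $M$
\[
 h(X,X)=d\alpha(X,JX)=df(X)^2+df(JX)^2 .
\]
By~\eqref{eq:first},
\[
 0=\dot\cV=\frac12\int_M\sum_{a=1}^k df(Je_a)^2\,\vol_M .
\]
So $df(Je_a)=0$ for every such $f$, which means that each $Je_a$ is tangent to
$M$.
\end{proof}

\subsection{Submanifolds of manifolds with $\G$ or $\Spin$-structure}

\subsubsection{Generalities}

Now let $(n,k,\mu)$ be one of
\[
 (7,3,\varphi),\qquad (7,4,\psi),\qquad (8,4,\Phi),
\]
where $\varphi$ is a $\G$-structure, $\psi=\star\varphi$, and $\Phi$ is a
$\Spin$-structure. The submanifolds calibrated by these forms, for some
orientation, are the \emph{associative}, \emph{coassociative}, and
\emph{Cayley} submanifolds~\cite[Chapter IV]{HL1}. An endomorphism $A$ of
$T_x\ol M$ acts on $\mu$ by
\[
 (A\diamond\mu)(X_1,\dots,X_k)
 =\frac{d}{dt}\Big|_{t=0}\big((e^{tA})^*\mu\big)(X_1,\dots,X_k)
 =\sum_{i=1}^k\mu(X_1,\dots,AX_i,\dots,X_k).
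\]
We use the following standard pointwise facts. See~\cite{HL1,B1,B2} for (F1)
and (F2), and~\cite[Propositions 2.3 and 2.8]{K} for (F3).

\begin{enumerate}[(F1)]
\item The forms of the same algebraic type as $\mu$ make up its
$\mathrm{GL}(n,\mathbb R)$-orbit, which is open for $\varphi$ and $\psi$. Each
form in the orbit determines a metric, for which it has comass one. This
assignment is smooth, and $a^*\mu$ determines $a^*\ol g$.
\item The forms $\varphi$ and $\Phi$ come from vector cross products. That is,
for these two forms, $\mu(\,\cdot\,,X_2,\dots,X_k)$ is a unit covector whenever
$X_2,\dots,X_k$ are orthonormal.
\item For a $\Spin$-structure there is an orthogonal splitting
$\Lambda^4=\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{27}\oplus\Lambda^4_{35}$,
in which
\[
 \Lambda^4_7=\{A\diamond\Phi: A\text{ skew}\},\qquad
 \Lambda^4_{35}=\{A\diamond\Phi: A\text{ symmetric and trace-free}\}
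 =\{\sigma:\star\sigma=-\sigma\}.
\]
\end{enumerate}
We write $\pi_7$ and $\pi_{35}$ for the corresponding projections, and
$\pi_{35+7}$ for their sum.

\begin{defn}\label{def:exc}
For $\mu=\varphi$ or $\psi$, the class $\cG$ consists of the metrics determined
by $\mu_t=\mu+d\gamma_t$ for small $|t|$, where the $\gamma_t$ are compactly
supported $(k-1)$-forms with $\gamma_0=0$. In this case
$\dot\mu=d\gamma$, where $\gamma=\frac{d}{dt}\big|_{t=0}\gamma_t$.

For $\mu=\Phi$, the class $\cG$ consists of the metrics determined by paths
$\mu_t$ of $\Spin$-structures with $\mu_0=\Phi$ and
$\dot\mu=\pi_{35+7}\,d\gamma$, where $\gamma$ is a $3$-form such that
\begin{equation}\label{eq:side}
 \int_M(\star d\gamma)|_M=0 .
\end{equation}
\end{defn}

Every compactly supported $\gamma$, subject to~\eqref{eq:side} in the Cayley
case, arises from a variation in $\cG$. For $\varphi$ and $\psi$, take
$\mu_t=\mu+t\,d\gamma$. For $\Phi$, the bundle map $B\mapsto B\diamond\Phi$ has
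constant rank, so by (F3) there is a smooth field $B$ with
$B\diamond\Phi=\pi_{35+7}\,d\gamma$, and we take $\mu_t=(e^{tB})^*\Phi$.

\begin{lemma}\label{lem:metric}
If $\dot\mu=A\diamond\mu$ at a point of $M$, then $\frac12\tr_M h=\tr_M A$ at
that point.
\end{lemma}

\begin{proof}
By (F1) and the chain rule, $h$ depends only on $\dot\mu$ at the point. So we
may compute it from the path $(e^{tA})^*\mu$, whose metrics are
$(e^{tA})^*\ol g$. This gives $h(X,X)=2\ip{AX}{X}$.
\end{proof}

To a frame $e_1,\dots,e_k$ of $TM$ we attach a function $\lambda$ and a vector
$w$ along $M$ by
\begin{equation}\label{eq:w}
 \lambda=\mu(e_1,\dots,e_k),\qquad \ip{w}{X}=\mu(X,e_2,\dots,e_k).
\end{equation}
Then $\mu|_M=\lambda\,\vol_M$ and $\ip{w}{e_1}=\lambda$, while $\ip{w}{e_a}=0$
for $a\ge2$.

\begin{lemma}\label{lem:unit}
At each $x\in M$, the frame can be chosen so that $|w|=1$.
\end{lemma}

\begin{proof}
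For $\varphi$ and $\Phi$, any frame will do, by (F2). For $\psi$, take
orthonormal normal vectors $\nu_1,\nu_2$, and let $\nu_3$ be the vector dual to
$\varphi(\nu_1,\nu_2,\cdot)$. By (F2), the $\nu_i$ are orthonormal and
$\varphi(\nu_1,\nu_2,\nu_3)=1$. Hence $\psi=\star\varphi$ takes the value
$\pm1$ on orthonormal bases of the $4$-plane $C=\{\nu_1,\nu_2,\nu_3\}^\perp$.
The space $T_xM\cap C=T_xM\cap\nu_3^\perp$ has dimension at least $3$, so we
can choose $e_2,e_3,e_4$ in it. Then $|w|\ge1$, and equality holds because
$\psi$ has comass one.
\end{proof}

\subsubsection{Associative, coassociative, and Cayley submanifolds}

\begin{thm}[Theorem A for $\G$ and $\Spin$-structures]\label{thm:A}
If $M$ is calibrated by $\mu$, then $\ol g$ is critical with respect to $\cG$.
\end{thm}

\begin{proof}
For any endomorphism $A$ at a point of $M$, the comass inequality
\[
 \mu(e^{tA}e_1,\dots,e^{tA}e_k)\le|e^{tA}e_1\wedge\dots\wedge e^{tA}e_k|
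\]
is an equality at $t=0$. The two sides therefore have the same derivative
there, which gives the Harvey--Lawson identity
\begin{equation}\label{eq:cousin}
 (A\diamond\mu)|_M=(\tr_M A)\,\vol_M .
\end{equation}
At each point $\dot\mu$ is tangent to the orbit of $\mu$, so it has the form
$A\diamond\mu$. Then~\eqref{eq:first}, Lemma~\ref{lem:metric},
and~\eqref{eq:cousin} give $\dot\cV=\int_M\dot\mu$. For $\varphi$ and $\psi$
this is $\int_M d\gamma=0$. For $\Phi$, a skew $A$ has $\tr_M A=0$, so
$(\pi_7\,d\gamma)|_M=0$ by (F3) and~\eqref{eq:cousin}. Hence
\[
 \dot\cV=\int_M\pi_{35}\,d\gamma=\frac12\int_M(d\gamma-\star d\gamma)=0,
\]
by Stokes's theorem and~\eqref{eq:side}.
\end{proof}

\begin{thm}[Theorem B for $\G$ and $\Spin$-structures]\label{thm:B}
If $\ol g$ is critical with respect to $\cG$, then $M$ is calibrated by $\mu$
for a suitable orientation.
\end{thm}

\begin{proof}
Fix $x\in M$. Choose a frame at $x$ as in Lemma~\ref{lem:unit}, and extend it
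to a smooth frame on $M\cap U$, where $U$ is a small slice chart around $x$.
Let $\rho\ge0$ be a smooth function with compact support in $M\cap U$ and
$\rho(x)>0$. With $w$ as in~\eqref{eq:w}, define a symmetric trace-free
endomorphism along $M$ by
\begin{equation}\label{eq:A}
 AX=\rho\,\big(\,|w|^2\ip{e_1}{X}\,e_1-\ip{w}{X}\,w\,\big).
\end{equation}
We have $Ae_1=\rho\,(|w|^2e_1-\lambda w)$, and $Ae_a=0$ for $a\ge2$. Therefore
\begin{equation}\label{eq:key}
 (A\diamond\mu)(e_1,\dots,e_k)=\ip{w}{Ae_1}=0,\qquad
 \tr_M A=\ip{e_1}{Ae_1}=\rho\,(|w|^2-\lambda^2)\ge0 .
\end{equation}

By the first equation and Lemma~\ref{lem:exact}, there is a form $\gamma$ with
compact support in $U$ such that $d\gamma=A\diamond\mu$ along $M$. In the
Cayley case, (F3) shows that $d\gamma\in\Lambda^4_{35}$ along $M$. Thus
$\pi_{35+7}\,d\gamma=d\gamma$ along $M$, and~\eqref{eq:side} holds because
$(\star d\gamma)|_M=-d\gamma|_M=0$.

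In all three cases, then, $\gamma$ gives a variation in $\cG$ with
$\dot\mu=A\diamond\mu$ along $M$. By~\eqref{eq:first}, Lemma~\ref{lem:metric},
and~\eqref{eq:key},
\begin{equation}\label{eq:end}
 0=\dot\cV=\int_M\rho\,(|w|^2-\lambda^2)\,\vol_M .
\end{equation}
The integrand is nonnegative, so $\lambda(x)^2=|w(x)|^2=1$. As $x$ was
arbitrary, the continuous function $\lambda$ is $1$ or $-1$ on each component
of $M$. Reverse the orientation of the components on which it is $-1$.
\end{proof}

\begin{rmk}
The orientation of $M$ enters $\cG$ only through~\eqref{eq:side}, and is
irrelevant when $M$ is connected. For disconnected $M$, Theorem~\ref{thm:A}
uses the calibrated orientation in~\eqref{eq:side}, as does the proof
in~\cite{CKM}. Theorem~\ref{thm:B} holds for every orientation, since our test
forms satisfy $(\star d\gamma)|_M=0$ pointwise.
\end{rmk}

\section{Further observations}\label{sec:further}

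\subsection{Relation to critical planes}

Equation~\eqref{eq:end} is valid for every frame, and says that $w$ is always
tangent to $M$. By the first cousin principle of Harvey and Lawson, in the form
given by Robles~\cite[Lemma 2.2]{R}, this means that $T_xM$ is a critical point
of $\mu$ on the Grassmannian of oriented $k$-planes. For $\varphi$, $\psi$, and
$\Phi$, it is known that all critical planes are calibrated up to
orientation~\cite[\S3]{R}. Lemma~\ref{lem:unit} is an elementary substitute for
that fact.

\subsection{Immersed submanifolds}

The proof in~\cite{CKM} assumes an embedding in order to have a smooth squared
distance function. Our test variations can be supported near a single point,
and this lets us remove the assumption. (In the almost K\"ahler setting, Arezzo
and Sun already allow immersions and currents.)

\begin{thm}
Theorems~\ref{thm:UmA}, \ref{thm:UmB}, \ref{thm:A}, and~\ref{thm:B} hold for
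any immersion $\iota\colon M\to\ol M$ of a compact oriented manifold without
boundary, with restriction to $M$ interpreted as pullback by $\iota$.
\end{thm}

\begin{proof}
The proofs of Theorem A are unchanged. For Theorem B, cover $M$ by finitely
many compact sets $D_j$, each with an open neighbourhood that $\iota$ embeds
onto a submanifold $S_j$. The sets $Z_j=\iota^{-1}(\iota(D_j))$ are closed, so
their topological boundaries are nowhere dense. Being calibrated up to sign is
a closed condition on tangent planes. It therefore suffices to check it at a
point $x$ that lies on none of these boundaries.

Choose an open neighbourhood $W$ of $x$ that is embedded by $\iota$ and is
contained in every $Z_j$ containing $x$. If $x\notin Z_j$, the compact set
$\iota(D_j)$ misses a neighbourhood of $\iota(x)$. If $x\in Z_j$, then
$\iota(W)\subset\iota(D_j)\subset S_j$, and $\iota(W)$ is open in $S_j$ because
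the dimensions agree. Hence $\iota(M)$ coincides with $\iota(W)$ near
$\iota(x)$. So there is a slice chart $U$ around $\iota(x)$ in which
$S=\iota(M)\cap U$ is an embedded submanifold, and
$\iota\colon\iota^{-1}(U)\to S$ is a local isometry.

Form the test variations of Theorems~\ref{thm:UmB} and~\ref{thm:B} for $S$,
with $f$ or $\gamma$ compactly supported in $U$. They lie in $\cG$, because the
forms appearing in the side conditions pull back to zero on $S$, and hence on
$M$. The first variation is the integral over $M$ of the pullback of the same
nonnegative function on $S$ as before. That function must vanish at $\iota(x)$,
so $\iota_*T_xM=T_{\iota(x)}S$ is calibrated up to sign.
\end{proof}

\subsection{Future questions}

\begin{itemize}
\item Does Theorem~\ref{thm:B} hold for integral currents, in the spirit
of~\cite{AS2}? Lemma~\ref{lem:exact} relies on the smoothness of $M$.
\item The computation~\eqref{eq:key} is valid for any $k$-form, including the
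special Lagrangian calibration. It remains to find a natural class of
variations of $\mathrm{SU}(m)$-structures for that case, as asked
in~\cite[\S3.4]{CKM}.
\end{itemize}

\end{document}
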